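\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SW}{\mathsf{SWAP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{How Long Does Swapping Take?\\ Tight Iteration Bounds for Local Search in Sparse Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\SW$, the local search that selects $k$ out of $p$ variables by repeatedly making the exchange that most reduces the least-squares loss. Vats and Baraniuk studied when $\SW$ recovers the true support and asked how many iterations it needs. We determine the worst case up to a constant factor in the exponent. Let $H=k\log(ep/k)$, so that exhaustive search examines $e^{\Theta(H)}$ supports. Without noise, $\SW$ can take $e^{\Theta(H)}$ iterations. With Gaussian noise and a sparse eigenvalue condition, it takes at most $e^{O(\sqrt H)}$ iterations, up to a factor polynomial in $p$ and the signal-to-noise ratio. The square root cannot be improved. We construct a fixed measurement matrix on which $\SW$, initialized by marginal regression at a polynomial signal-to-noise ratio, recovers the true support only after $e^{\Omega(\sqrt H)}$ iterations. On this matrix, the greedy steps first measure the noise and cancel it to exponential precision.
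\end{abstract}

\section{Introduction}

Suppose that we observe $y=X\beta^*+w$, where $\beta^*\in\R^p$ has $k$ non-zero entries and $w$ is noise. Searching all supports of size $k$ recovers these entries under weak conditions on $X$, but is too slow to use. Local search is a natural substitute: keep a support of size $k$, and exchange one variable at a time while the fit improves. \citet{VB} analyzed this algorithm under the name $\SW$ as a way of coping with correlated columns. Closely related exchange steps are used in software for best subset selection \citep{HM}.

Each iteration of $\SW$ takes polynomial time, so its advantage over exhaustive search depends on the number of iterations. \citet[Section~4.5]{VB} left this number as an open question. There is reason to hope for a polynomial bound. Slow instances of local search usually depend on exponentially precise input, and the regression model perturbs its input at random. In this paper, we show that the noise reduces the exponent of the worst case to its square root, and no further.

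\subsection{Overview}

Write $H=k\log(ep/k)$. We prove the following three results.
\begin{enumerate}[({P}1)]
\item With Gaussian noise, every sequence of improving swaps has length at most $e^{9\sqrt H}$, times a polynomial in $p$, the signal-to-noise ratio, and the inverse of a sparse eigenvalue (Theorem~\ref{thm:upper}).
\item With no noise or exponentially small noise, $e^{\Omega(H)}$ swaps can be necessary, however the swaps are chosen (Theorem~\ref{thm:low}).
\item At a polynomial signal-to-noise ratio, $\SW$ initialized by marginal regression can take $e^{\Omega(\sqrt H)}$ iterations (Theorem~\ref{thm:main}).
\end{enumerate}
In (P2) and (P3), the matrix is fixed before the noise is drawn, its sparse eigenvalues are bounded below by a constant, and $\SW$ ends at the true support. Thus, $\SW$ can need superpolynomial time on problems that it solves correctly.

The main difficulty is (P3). Our matrix encodes a binary counter whose steps reduce the loss by amounts far below the noise level. It also encodes a calibration program, which runs first. The program uses the fact that $\SW$ takes the better of two nearly equal swaps, so that each such choice reveals one bit of the noise. The answers are stored in the support, where they offset the noise acting on the counter. A counter with $\ell$ digits needs about $\ell^2$ stored bits, and a support holds about $H$ bits. This gives $\ell\asymp\sqrt H$.

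\subsection{Related Work}

Polynomial iteration bounds for exchange algorithms are known under restricted isometry or condition number assumptions \citep{JTD,AS} and for i.i.d.\ Gaussian matrices \citep{GZ}. These analyses show that each step makes substantial progress until a target accuracy is reached. For general matrices, \citet{HM} prove finite termination. We know of no earlier superpolynomial lower bound for $\SW$, or subexponential upper bound under a lower eigenvalue condition alone. For the Lasso path, the number of segments is exponential in the worst case \citep{MY} and polynomial when the entries of $X$ are perturbed \citep{LS}. Here $X$ is fixed and only $y$ is random.

Our results are a form of smoothed analysis \citep{ST}. The proof of (P1) adapts the rank argument used for local Max-Cut by \citet{ER} and \citet{ABPW} to improvements that are quadratic in the noise. Exponential ascents without noise are classical \citep{SY}. Our counter is a variant of the counters on paths of \citet{KCJ} and \citet{CCKW}, chosen to tolerate relative errors in its weights.

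The closest work to (P3) is that of \citet{MS}, who prove a smoothed lower bound of $2^{\Omega(\sqrt N)}$ for 3-FLIP on graphs with $N$ vertices. The idea of spending $\ell^2$ variables to tune $\ell$ random quantities is theirs. They exhibit a slow execution whose moves are selected with knowledge of the random weights, and they leave the greedy rule open in their setting. $\SW$ is greedy, so we cannot select its moves. The calibration program is our way of making the algorithm do the tuning itself.

\section{Problem Formulation}

We observe $X\in\R^{n\times p}$ and $y=X\beta^*+w$, and we assume the following throughout.
\begin{enumerate}[({A}1)]
\item The vector $\beta^*$ has support $S^*$ of size $k$, and $p\ge2k$.
\item The matrix $X$ is deterministic, and $\|X_i\|_2^2=n$ for every column.
\item The noise is $w\sim N(0,\sigma^2I_n)$.
\end{enumerate}
Let $\Pi[S]$ be the orthogonal projection onto the span of the columns indexed by $S$, and let $\Pi^\perp[S]=I-\Pi[S]$. The \emph{loss} and the \emph{fit} of $S$ are
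\[
\mathcal L(S)=\|\Pi^\perp[S]y\|_2^2,\qquad \Gamma(S)=\|\Pi[S]y\|_2^2/n .
\]
Lowering the loss is the same as raising the fit. We write $\|\cdot\|$ for the operator norm, $\one$ for an all-ones vector, and $c,C$ for positive universal constants.

Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:theory} states the results and presents the basic example. Section~\ref{sec:conc} concludes, and the appendices contain the remaining proofs.

\section{$\SW$: Detailed Description}\label{sec:alg}

Two supports of size $k$ are \emph{neighbors} if they share $k-1$ variables. $\SW$ starts from a support $S^{(1)}$ of size $k$. In each iteration it moves to a neighbor of smallest loss, with ties broken arbitrarily, provided that this loss is strictly below the current one. Otherwise it stops.

\subsection{Selecting the Initial Support}

Our upper bound holds for every $S^{(1)}$, including the output of any other algorithm. For (P3) we use \emph{marginal regression}, one of the initializers considered by \citet{VB}. It selects the $k$ variables with the largest values of $|X_i^Ty|$.

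\subsection{Swapping Several Variables}

An \emph{$m$-descent path} is a sequence of supports of size $k$ with strictly decreasing loss, in which each step exchanges at most $m$ variables. Its length is the number of steps. Every run of $\SW$ is a $1$-descent path. The definition also covers other rules for choosing swaps, as well as the generalization $\SW^m$ of \citet{VB}.

\section{Theoretical Analysis of $\SW$}\label{sec:theory}

\subsection{Some Important Parameters}

Our bounds depend on
\[
H=k\log(ep/k),\qquad \tau=\sigma/\sqrt n,\qquad \phi=\min_{|A|=2k}\lambda_{\min}(X_A^TX_A/n).
\]
A descent path never repeats a support, so its length is less than $\binom pk\le e^H$. The parameter $\tau$ is the noise level along one normalized column. The sparse eigenvalue $\phi$ is at least the parameter $\rho_{3k}$ of \citet{VB}. We place no upper bound on the eigenvalues.

\subsection{Statement of the Main Results}

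\subsubsection{An Upper Bound for Every Initialization}

\begin{theorem}\label{thm:upper}
Let $\sigma>0$, $\phi>0$, $4m\log(ep/k)\le k$, and $0<\delta<1$. With probability at least $1-\delta$, every $m$-descent path has length at most
\[
\frac{(Cp)^{4m+1}}{\delta^3\phi}\left(1+\frac{\|X\beta^*\|_2^2}{\sigma^2}\right)\exp\bigl(9\sqrt{mH}\bigr).
\]
\end{theorem}

The proof is in Appendix~\ref{app:upper}. A long path must move many different variables, and each of them exposes a new direction of the noise. It is unlikely that all the corresponding improvements are small.

\subsubsection{A Lower Bound for Very Small Noise}

\begin{theorem}\label{thm:low}
Let $B\ge2$ and $2\le\ell\le k-1$ be integers. Suppose that $n\ge p\ge\max\{1000,k(B^2+B+2)\}$ and $\tau\le p^{-8}(4B)^{-2\ell-2}$. There are $X$, $\beta^*$ and $S^{(1)}$, with $\phi\ge1/10$ and $\|X\beta^*\|_2^2=4kn$, such that the following holds with probability at least $1-1/p$. Every $1$-descent path from $S^{(1)}$ that cannot be extended has length at least $B^{\ell-2}$, and $\SW$ outputs $S^*$.
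\end{theorem}

For $\sigma=0$, we can take $\ell=k-1$ and $B\approx\sqrt{p/k}$. The number of iterations is then $e^{\Omega(H)}$, a fixed power of the cost of exhaustive search. The proof is in Appendix~\ref{app:low}.

\subsubsection{A Lower Bound at Polynomial Signal-to-Noise Ratio}

When $1/\tau$ is polynomial in $p$, Theorem~\ref{thm:low} gives only a polynomial bound. The next theorem, our main result, covers this case.

\begin{theorem}\label{thm:main}
Let $k\ge C$, $n\ge p\ge240k$, $4\log(ep/k)\le k$, and $\tau\le p^{-16}$. There are $X$ and $\beta^*$, with $\phi\ge1/10$ and $\|X\beta^*\|_2^2=4kn$, such that the following holds with probability at least $1-1/p$. When initialized by marginal regression, $\SW$ outputs $S^*$ and takes at least $\exp(c\sqrt H)$ iterations to do so.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Remark~\ref{rem:high} extends the result to $n\ll p$.

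\subsubsection{The Worst-Case Number of Iterations}

Let $T^*$ be the largest median number of iterations of $\SW$, over all initializers and all $X,\beta^*$ with $\phi\ge1/10$ and $\|X\beta^*\|_2^2\le4kn$.

\begin{corollary}
Under the conditions of Theorem~\ref{thm:main},
\[
\log T^*\asymp\min\bigl\{H,\ \sqrt H+\log(1/\tau)\bigr\}.
\]
In particular, $\log T^*\asymp\sqrt H$ when $\tau=p^{-16}$.
\end{corollary}
\begin{proof}
Put $t=\log(1/\tau)$. Since $\sqrt H\ge\max\{2\log(ep/k),\log k\}$, we have $\log p\le2\sqrt H$. The upper bound follows from $T^*\le e^H$ and Theorem~\ref{thm:upper}. For the lower bound, Theorem~\ref{thm:main} suffices unless $t\ge K\sqrt H$ for a large constant $K$. In that case, let $B$ be the largest integer allowed in Theorem~\ref{thm:low}, so that $\log B\asymp H/k$. Let $\ell=\min\{k-1,\lfloor t/(8\log4B)\rfloor\}\ge4$. Then $8\log p+(2\ell+2)\log4B\le t$, and Theorem~\ref{thm:low} gives $\log T^*\ge(\ell-2)\log B\ge c\min\{H,t\}$.
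\end{proof}

\subsection{Example}\label{sec:example}

Both lower bounds place a counter inside a regression problem. We first describe the counter. Fix $B\ge2$ and $\ell\ge2$, and put $M=B^2+B+1$ and $\Lambda=(4B)^{\ell+1}$. A \emph{state} is $s=(s_0,\dots,s_\ell)$, with $s_j\in\Z_M$ and $s_\ell=0$. For $1\le j\le\ell$, let $d_j\in\{0,\dots,M-1\}$ be the residue of $s_{j-1}-Bs_j$, and define
\[
h_j(s_{j-1},s_j)=\begin{cases}(4B)^jd_j,&d_j\le B,\\-\Lambda,&d_j>B.\end{cases}
\]

\begin{lemma}\label{lem:counter}
Let $\Psi(s)=\sum_{j=1}^\ell\lambda_j(s_{j-1},s_j)h_j(s_{j-1},s_j)+e(s)$, where $|\lambda_j-1|\le1/(8B)$ and $|e|\le1$. Start at $s=0$ and change one coordinate at a time, always increasing $\Psi$. Such a step is available whenever $s_{\ell-1}=0$. The first change of $s_{\ell-1}$ sets it to $1$, and at least $B^{\ell-2}$ steps are needed to reach this point.
\end{lemma}
\begin{proof}
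Call a state valid if all $d_j\le B$. An invalid state has $\Psi\le-\frac{15}{16}\Lambda+\frac{17}{16}\cdot\frac27\Lambda+1<-1\le\Psi(0)$. Hence all visited states are valid.

Suppose that $s_{\ell-1}=0$, so that $d_\ell=0$. If $d_1<B$, adding one to $s_0$ raises $\Psi$ by at least $\frac34\cdot4B-2>0$. Otherwise there is a $j<\ell$ with $d_j=B>d_{j+1}$. Adding one to $s_j$ sets $d_j$ to $0$ and adds one to $d_{j+1}$. This raises $\Psi$ by at least $(4B)^{j+1}(\frac34-\frac{17}{64})-2>0$.

If a step changes $s_j$ with $j\ge1$, then $\Delta d_j+B\Delta d_{j+1}$ is divisible by $M$. It has absolute value at most $B+B^2$, so it is zero. Therefore $|\Delta d_{j+1}|=1$, and the value $V=\sum_jB^{j-1}d_j$ is unchanged. A change of $s_0$ raises $V$ by at most $B$. Since $s_{\ell-1}=d_\ell$, its first change is to $1$, and then $V\ge B^{\ell-1}$.
\end{proof}

Next, we turn a pairwise objective into a regression problem. There are $k$ \emph{sites}, each with a non-empty set of \emph{options}. Every option will be a column of $X$. A \emph{configuration} is a support consisting of one option from each site. Two options at different sites are designated as \emph{triggers}.

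\begin{lemma}\label{lem:embed}
Let $k\ge3$, $n\ge p\ge1000$, and $\tau\le p^{-6}$, and suppose that there are at most $p-k$ options. Let $E$ be a symmetric matrix indexed by the options, with $\|E\|\le p^{-5}$. There are vectors $v_1,\dots,v_p$ and a $k$-sparse $\beta^*$ with the following properties, where $X_i=\sqrt n\,v_i/\|v_i\|_2$.
\begin{enumerate}[(a)]
\item We have $\phi\ge1/10$ and $\|X\beta^*\|_2^2=4kn$. The set $S^*$ contains no option. For every configuration $S$, the vectors $(v_i)_{i\in S}$ have Gram matrix $I-E_{SS}$.
\end{enumerate}
Put $b_i=v_i^Ty/\sqrt n$ and $\omega=3\tau\sqrt{\log p}$. With probability at least $1-1/p$, the following also hold.
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item Every option has $|b_i-1|\le\omega$, and every other column has $|b_i|/\|v_i\|_2\le1+\omega$. For every configuration $S$,
\begin{equation}\label{eq:expand}
\bigl|\Gamma(S)-k-\one^TE_{SS}\one\bigr|\le3k\omega+2k\|E\|^2 .
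\end{equation}
\item If a configuration lacks at least one trigger, then every neighbor with a smaller loss is a configuration.
\item From a configuration containing both triggers, $\SW$ reaches $S^*$ in $k$ iterations and stops.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:embed}. To encode the counter, we use \emph{counter sites} $0,\dots,\ell$, where site $j$ has one option for each possible value of $s_j$. Let $J$ be the symmetric matrix with entry $h_j(s_{j-1},s_j)/2$ between option $s_{j-1}$ of site $j-1$ and option $s_j$ of site $j$, and with zeros elsewhere. Then $\one^TJ_{SS}\one=\sum_jh_j$.

\subsection{Discussion}

\begin{remark}\label{rem:high}\textbf{(More Variables than Observations)}
The columns in Lemma~\ref{lem:embed} that are neither options nor in $S^*$ are only padding. At most one of them appears in any support examined in the proofs. They can therefore be replaced by any unit vectors that are orthogonal to the other columns and have sparse eigenvalue at least $1/10$. Random vectors in dimension $\lfloor n/2\rfloor$ suffice when $n\ge Ck\log p$ \citep{BDDW}. Taking $q=\lfloor n/(40k)\rfloor$ in Appendix~\ref{app:main} then gives $\exp(c\sqrt{k\log(n/k)})$ iterations for $Ck\log p\le n\le p$. The exponent is still of order $\sqrt H$ if $n\ge p^a$ and $k\le p^{a/2}$ for a fixed $a>0$.
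\end{remark}

\begin{remark}\textbf{(Random Measurement Matrices)}
If $X$ is random and independent of $w$, then Theorem~\ref{thm:upper} applies conditionally on $X$.
\end{remark}

\begin{remark}\textbf{(Early Stopping)}
One can stop $\SW$ when the best improvement of the fit falls below an inverse polynomial tolerance. In Theorem~\ref{thm:main}, the counter steps improve the fit by at most $e^{-c\sqrt H}$. Whenever this is below the tolerance, the modified algorithm returns a support disjoint from $S^*$.
\end{remark}

\begin{remark}\textbf{(Limitations)}
The lower bounds concern local search, and the instances are easy for other methods. We do not settle the broader question of when a polynomial-time estimator can match exhaustive search on correlated measurements. The exponent $16$ in Theorem~\ref{thm:main} is not optimized, and our construction does not cover a constant signal-to-noise ratio.
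\end{remark}

\section{Conclusions}\label{sec:conc}

We have found the worst-case number of iterations of $\SW$, up to a constant factor in the exponent, from polynomially small noise down to no noise. The exponent moves from $\sqrt{k\log(ep/k)}$ to $k\log(ep/k)$ as the noise vanishes. A polynomial bound requires more than Gaussian noise, a constant sparse eigenvalue, and successful recovery. Two natural next questions are the behavior at constant signal-to-noise ratio and the correct exponent for Gaussian rows with a general covariance.

\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Let $x_i=X_i/\sqrt n$ and $r=\lceil\sqrt{H/m}\rceil$. By assumption, $rm\le\sqrt{mH}+m\le k$. We use the fact that $x_j$ has squared distance at least $\phi$ from the span of any $2k-1$ other columns.

\subsection{Every Long Path Contains a Certificate}

Consider $4^{rm}$ consecutive steps, starting at a support $S$. Call a step \emph{incoming} if it adds a variable outside $S$ for the first time. Call it \emph{outgoing} if it removes a variable of $S$ for the first time. There must be $r$ steps of one of these kinds. Otherwise fewer than $2rm$ variables would ever move, and the $4^{rm}+1$ supports could not be distinct.

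Stop as soon as one of the two counts reaches $r$. Let $P$ be the set of variables that have moved so far. Then $|P|\le2rm$ and $|S\cup P|\le2k$. Write the $r$ steps of that kind, in order, as $A_t\to A_t'$. All these sets agree with $S$ outside $P$, and one of the following holds.
\begin{enumerate}[(i)]
\item For each $t$, some $j_t\in A_t'$ lies outside $S$, outside $A_t$, and outside $A_s\cup A_s'$ for all $s<t$.
\item For each $t$, some $j_t\in(S\cap A_t)\setminus A_t'$ lies in $A_s\cap A_s'$ for all $s<t$.
\end{enumerate}
Call any tuple $(S,P,(A_t,A_t')_{t\le r})$ with these properties a \emph{certificate}. The definition does not involve $y$. The number of certificates is at most
\[
e^H(p+1)^{2rm}16^{r^2m}.
\]

\subsection{The Improvements in a Certificate Are Rarely All Small}

Fix a certificate and put $Q_t=\Pi[A_t']-\Pi[A_t]$. Step $t$ reduces the loss by $y^TQ_ty$. We construct orthonormal vectors $u_1,\dots,u_r$ such that
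\begin{equation}\label{eq:tri}
Q_su_t=0\quad(s<t),\qquad |u_t^TQ_tu_t|\ge\phi .
\end{equation}

In case (i), let $V_t=S\cup\bigcup_{s\le t}(A_s\cup A_s')$, and let $u_t$ be the unit vector along $\Pi^\perp[V_t\setminus j_t]x_{j_t}$. For $s<t$, it is orthogonal to all columns in $V_s$. Hence $u_t\perp u_s$ and $Q_su_t=0$. Also $\Pi[A_t]u_t=0$, so $u_t^TQ_tu_t\ge(u_t^Tx_{j_t})^2\ge\phi$.

In case (ii), let $K_t=S\cap A_t\cap\bigcap_{s<t}(A_s\cap A_s')$, and let $u_t$ be the unit vector along $\Pi^\perp[K_t\setminus j_t]x_{j_t}$. It lies in the span of the columns in $K_t$. For $s<t$, both projections in $Q_s$ fix $u_t$, and $K_t\subseteq K_s\setminus j_s$. Hence $Q_su_t=0$ and $u_t\perp u_s$. The coefficient of $x_{j_t}$ in $u_t$ is at least one, so
\[
-u_t^TQ_tu_t=\|\Pi^\perp[A_t']u_t\|_2^2\ge\|\Pi^\perp[A_t'\cup(K_t\setminus j_t)]x_{j_t}\|_2^2\ge\phi .
\]

Now condition on the component of $y$ orthogonal to all the $u_t$. Reveal the independent Gaussian variables $g_t=u_t^Ty$ in order. By \eqref{eq:tri}, $y^TQ_ty$ does not depend on the later variables. It is a quadratic polynomial in $g_t$ whose leading coefficient has absolute value at least $\phi$. Such a polynomial takes values in $[0,\varepsilon]$ on a set of length at most $2\sqrt{\varepsilon/\phi}$. Since the density of $g_t$ is at most $1/(2\sigma)$,
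\[
\Pr\bigl(0\le y^TQ_ty\le\varepsilon\text{ for all }t\le r\bigr)\le\bigl(\sqrt{\varepsilon/\phi}\,/\sigma\bigr)^r .
\]
Choose $\varepsilon$ so that
\[
\sqrt{\varepsilon/\phi}\,/\sigma=(\delta/2)\,e^{-H/r}(p+1)^{-2m}16^{-rm}.
\]
By a union bound over certificates, with probability at least $1-\delta/2$, any $4^{rm}$ consecutive steps of any $m$-descent path reduce the loss by more than $\varepsilon$.

The total reduction is at most the squared norm of the projection of $y$ onto the column space of $X$. By Markov's inequality, this is at most $L=2\|X\beta^*\|_2^2+4\sigma^2p/\delta$ with probability at least $1-\delta/2$. Every path therefore has length at most
\[
4^{rm}(1+L/\varepsilon)\le\frac{8L(p+1)^{4m}}{\delta^2\sigma^2\phi}\,1024^{rm}e^{2H/r}.
\]
The theorem follows because $1024^{rm}e^{2H/r}\le e^{7m+9\sqrt{mH}}$. \qed

\section{Proof of Theorem~\ref{thm:low}}\label{app:low}

Use the $\ell+1$ counter sites and $k-\ell-1$ sites with a single option. There are at most $kM\le p-k$ options. The triggers are option $1$ of site $\ell-1$ and the only option of site $\ell$. Apply Lemma~\ref{lem:embed} with $E=\varepsilon J$ and $\varepsilon=p^{-6}\Lambda^{-2}$. This is allowed because $\|J\|\le M\Lambda$.

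We have $\omega\le\varepsilon/p$, so the right side of \eqref{eq:expand} is at most $\varepsilon(3k/p+2kM^2p^{-6})\le\varepsilon$. Thus $(\Gamma-k)/\varepsilon$ has the form required in Lemma~\ref{lem:counter}. Let $S^{(1)}$ be the state $s=0$. By Lemma~\ref{lem:embed}(c), a descent path makes only counter steps until $s_{\ell-1}=1$. By Lemma~\ref{lem:counter}, it cannot stop earlier, and it needs at least $B^{\ell-2}$ steps to get there. Lemma~\ref{lem:embed}(d) completes the proof. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Take $B=2$, so that $M=7$ and $\Lambda=8^{\ell+1}$. Set
\[
q=\Bigl\lfloor\frac p{20k}\Bigr\rfloor\ge12,\qquad \ell=\lfloor c_1\sqrt H\rfloor,\qquad r=\Bigl\lceil\frac{\log(3k\Lambda^2)}{\log(q/6)}\Bigr\rceil .
\]
Since $\log(q/6)\ge cH/k$ and $\sqrt H\le k/2$, we have $\ell r\le C(c_1k+c_1\sqrt k\log3k+c_1^2k)$. We fix a small constant $c_1$, and then take $k$ large, so that $\ell\ge4$ and $12\ell r+\ell+4\le k$. The construction uses the scales
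\[
\eta=p^{-9},\qquad \theta_j=p^{-12}(6/q)^{j-1},\qquad \varepsilon=\theta_1/\Lambda^2 .
\]
Note that $\theta_{r+1}\le\varepsilon/(3k)$ and $\omega\le p^{-15}$.

\subsection{The Sites and the Program}

We use the following sites.
\begin{itemize}
\item There are $\ell+1$ counter sites, each with one extra option called \emph{parked}. The $6\ell$ counter options with values $1,\dots,6$ are called \emph{tunable}.
\item For each tunable option $i$ and each $j\le r$, there is a \emph{register} $(i,j)$. It consists of two sites, each with options $-q,\dots,q$.
\item There are two \emph{control} sites, described below.
\item The remaining sites have a single option. One of these options is called the \emph{anchor}.
\end{itemize}

The program is a directed acyclic graph made of \emph{blocks}. Each block has a \emph{target}, which specifies allowed options at some of the sites. A block is a path consisting of two \emph{blank} nodes, a \emph{drive} node, and a \emph{check} node. The check node \emph{requires} the target. There are four kinds of block.
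\begin{itemize}
\item \textsc{Park}: every counter site is parked.
\item \textsc{Test}$(i,j,a)$: the site of $i$ holds $0$ or $i$, and the other counter sites are parked. Its drive node has two check nodes as children. One additionally requires $0$ at this site, and the other requires $i$.
\item \textsc{Write}$(i,j,a)$: both sites of register $(i,j)$ hold $a$.
\item \textsc{Launch}: every counter site holds $0$.
\end{itemize}

The program goes through the tunable options $i$ and, for each of them, through $j=1,\dots,r$. For each pair $(i,j)$ it tries $a=-q,\dots,q$ in turn, each time running a new \textsc{Park} block followed by \textsc{Test}$(i,j,a)$. The check for $0$ leads to the next value of $a$, and is omitted when $a=q$. The check for $i$ leads to \textsc{Write}$(i,j,a)$, which leads to the next pair. After the last pair come \textsc{Launch} and two final blank nodes.

Every block has four levels, so the graph is bipartite. Its two classes are the options of the two control sites. There are at most $78\ell r(2q+1)+6$ nodes, and at most $19kq\le p-k$ options in total. The triggers are the last node and option $1$ of counter site $\ell-1$.

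The \emph{initial configuration} holds the first two nodes, has all counter sites parked, and has all registers at $0$. Its options are called \emph{initial}.

\subsection{The Measurement Matrix}

Define an integer score $F(S)$ on configurations as the sum of the following terms.
\begin{enumerate}[({F}1)]
\item Each of the two nodes in $S$ contributes $20k$ times its position in a fixed topological order. This is at most $p^2/12$.
\item Subtract $p^2$ if the two nodes are not adjacent. Subtract $p^2$ for each site that violates the requirement of a check node in $S$.
\item Subtract $4$ for each site that violates the target of a drive node in $S$.
\item Subtract $1$ for each parked site, and for each register whose two sites disagree.
\item Add $p^2$ for each initial option in $S$. Subtract $p^2$ for each pair in $S$ formed by the anchor and another initial option.
\end{enumerate}
The terms in (F5) always sum to $p^2$. They serve only to determine the output of marginal regression.

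Each term involves one option or two options at different sites. Put the former on the diagonal of a symmetric matrix $W$, and split each of the latter equally between its two off-diagonal entries. Then $F(S)=\one^TW_{SS}\one$ and $\|W\|\le2p^3$.

Let $Z$ be the symmetric matrix with entry $\theta_ja/q$ between a tunable option $i$ and each of the following: the drive node of \textsc{Test}$(i,j,a)$, and option $a$ of the first site of register $(i,j)$. Its other entries are zero. Apply Lemma~\ref{lem:embed} with
\[
E=\eta W+Z+\varepsilon J .
\]
All entries of $Z+\varepsilon J$ are at most $\theta_1$ in absolute value, so $\|E\|\le3p^{-6}$. From now on we work on the event in Lemma~\ref{lem:embed}. By \eqref{eq:expand},
\begin{equation}\label{eq:coarse}
|\Gamma(S)-k-\eta F(S)|\le k^2\theta_1+3k\omega+18kp^{-12}<\eta/10 .
\end{equation}
Thus, until both triggers are present, $\SW$ changes one site at a time and never lowers $F$. If $F$ can be raised, $\SW$ makes a change that raises it as much as possible.

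Marginal regression ranks columns by $|b_i|/\|v_i\|_2$, and $\|v_i\|_2^2=1-\eta W_{ii}$ for options. Initial options have $W_{ii}\ge p^2-1$, and other options have $W_{ii}\le p^2/12$. Since $\omega\le p^{-8}\cdot\eta p^2$, Lemma~\ref{lem:embed}(b) shows that marginal regression returns the initial configuration.

\subsection{$\SW$ Executes the Program}

Suppose that the control sites hold a node $u$ and its child $u'$, and that no penalty (F2) is incurred. A change that incurs (F2) lowers $F$. The remaining changes are as follows.
\begin{itemize}
\item Replacing $u$ by a child of $u'$ \emph{advances} the program. It gains at least $40k-4k$.
\item Replacing $u$ by another parent of $u'$ is possible only when $u'$ begins a block. It gains less than advancing does.
\item Replacing $u'$ by a parent of $u$ gains at most $-40k+4k$. Replacing $u'$ by another child of $u$ is excluded, because sibling checks have incompatible requirements.
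\item A change outside the control sites gains at most $5$.
\end{itemize}
Hence the program advances whenever it can. Before the end, it is blocked only when $u'$ is a drive node whose target is not yet met.

Suppose that it is blocked in a \textsc{Park}, \textsc{Write} or \textsc{Launch} block. Moving a violating site to its target gains at least $3$, and every other change gains at most $1$. So $\SW$ corrects the violating sites, changes nothing else, and advances. In particular, the two sites of every register agree at the end of every block.

In \textsc{Test}$(i,j,a)$, all counter sites are parked when the drive node arrives. Exactly two changes attain the largest gain of $5$: moving the site of $i$ to $0$, or moving it to $i$. $\SW$ chooses the one with the larger exact fit. The program then advances through the corresponding check node.

\subsection{The Tests Cancel the Noise}

We compute these two fits exactly. Let $A$ be the current support without the site of $i$. The vector of option $0$ has norm one and is orthogonal to all vectors in $A$. Adding it raises the fit by $b_0^2$, where $b_0$ denotes its value of $b$.

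The vector $v_i$ is orthogonal to all vectors in $A$ except those indexed by
\[
\mathcal N=\{f\in A:Z_{if}\ne0\}.
\]
This set contains the first options of the registers of $i$ that hold non-zero values. It also contains the current drive node if $a\ne0$. These options are not initial, and they take part in no pair penalty within $A$. So each of their vectors is orthogonal to all the other vectors in $A$. It follows that adding $i$ raises the fit by $\psi_i(\mathcal N)^2$, where
\begin{equation}\label{eq:psi}
\psi_i(\mathcal N)=\frac{\tilde b_i}{\sqrt{D_i}},\qquad
\tilde b_i=b_i+\sum_{f\in\mathcal N}\frac{Z_{if}b_f}{\|v_f\|_2^2},\qquad
D_i=1-\sum_{f\in\mathcal N}\frac{Z_{if}^2}{\|v_f\|_2^2}.
\end{equation}
Here $\sum_f|Z_{if}|\le3\theta_1$, and each of $b_f$, $\|v_f\|_2^2$, $\tilde b_i$ and $D_i$ is within $p^{-7}$ of one. Adjoining an element with $Z_{if}=z$ therefore changes $\psi_i$ by $z(1+O(p^{-7}))$. In particular,
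\begin{equation}\label{eq:shift}
|\psi_i(\mathcal N\cup f)-\psi_i(\mathcal N)-z|\le|z|/q .
\end{equation}

Let $\xi_j$ be the value of $\psi_i-b_0$ computed from registers $(i,1),\dots,(i,j-1)$ alone. We claim that $|\xi_j|\le\theta_j/2$. For $j=1$, this follows from $|b_i-b_0|\le2\omega$.

Assume the claim for $j$. By \eqref{eq:shift}, the outcome of \textsc{Test}$(i,j,a)$ is determined by the sign of a number within $\theta_j/q$ of $\xi_j+\theta_ja/q$. A positive sign selects $i$, and a negative sign selects $0$. Thus the test selects $0$ at $a=-q$, and it would select $i$ at $a=q$. Let $a^*$ be the first value at which it selects $i$. The outcomes at $a^*$ and $a^*-1$ give
\[
-\theta_j/q\le\xi_j+\theta_ja^*/q\le2\theta_j/q,
\]
however ties are broken. The program now writes $a^*$ to register $(i,j)$. Using \eqref{eq:shift} again gives $|\xi_{j+1}|\le3\theta_j/q=\theta_{j+1}/2$. This proves the claim.

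Consequently, the program reaches its end. At that time, every tunable option satisfies
\begin{equation}\label{eq:tuned}
|\psi_i^2-b_0^2|\le\tfrac32\theta_{r+1}\le\frac{\varepsilon}{2k},
\end{equation}
where $b_0$ belongs to option $0$ of the same site.

\subsection{The Counter Runs}

When the last node arrives, the counter is at $s=0$ and all registers agree. Changing a register or a control site lowers $F$, and so does parking a counter site. By \eqref{eq:coarse} and Lemma~\ref{lem:embed}(c), $\SW$ makes only counter steps until $s_{\ell-1}=1$.

Let $R$ be the fixed part of the support, and let $K$ be the set of counter options in the current state. Each counter option is orthogonal to $R$, except for its own non-zero registers. Define $\tilde b_i$, $D_i$ and $\psi_i$ by \eqref{eq:psi} using these registers, with empty sums for the options of value $0$. Different options have different registers, so projecting out $R$ gives
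\[
\Gamma(R\cup K)=\Gamma(R)+\tilde b_K^T(D-\varepsilon J_{KK})^{-1}\tilde b_K,\qquad D=\operatorname{diag}(D_i)_{i\in K}.
\]
Put $\kappa_i=\tilde b_i/D_i$. Since $\|J_{KK}\|\le\Lambda$, expanding the inverse gives
\[
\Bigl|\Gamma(R\cup K)-\Gamma(R)-\sum_{i\in K}\psi_i^2-\varepsilon\,\kappa_K^TJ_{KK}\kappa_K\Bigr|\le3k\varepsilon^2\Lambda^2=3k\theta_1\varepsilon\le\varepsilon/2 .
\]
By \eqref{eq:tuned}, $\sum_{i\in K}\psi_i^2$ is within $\varepsilon/2$ of a number that does not depend on the state. Moreover, $\kappa_K^TJ_{KK}\kappa_K=\sum_j\lambda_jh_j$, where $\lambda_j$ is the product of the values of $\kappa$ at sites $j-1$ and $j$. This factor depends only on $(s_{j-1},s_j)$ and is within $1/16$ of one.

Up to an additive constant, $\Gamma/\varepsilon$ therefore has the form required in Lemma~\ref{lem:counter}. So $\SW$ makes at least $2^{\ell-2}\ge\exp(c\sqrt H)$ counter steps and arrives at $s_{\ell-1}=1$. Both triggers are then present, and $\SW$ outputs $S^*$ by Lemma~\ref{lem:embed}(d). \qed

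\section{Proof of Lemma~\ref{lem:embed}}\label{app:embed}

Give each site one \emph{true} column, and let $S^*$ be the set of true columns. Add \emph{idle} columns to bring the total to $p$. Put $\alpha=3/(4(k-1))$. Let $G_0$ be the symmetric matrix with unit diagonal whose only non-zero off-diagonal entries are
\begin{itemize}
\item $1/2$ between two options of the same site,
\item $1/4$ between an option and the true column of its site,
\item $-\alpha$ between two true columns.
\end{itemize}
The block of $G_0$ on $S^*$ has smallest eigenvalue $1/4$. Give the options coefficients $\gamma$, with sum $\bar\gamma_s$ at site $s$, and give the true columns coefficients $\zeta$. The quadratic form of $G_0$ is then at least
\[
\tfrac12\|\gamma\|_2^2+\sum_s\bigl(\tfrac12\bar\gamma_s^2+\tfrac12\bar\gamma_s\zeta_s+\tfrac14\zeta_s^2\bigr)\ge\tfrac12\|\gamma\|_2^2+\tfrac18\|\zeta\|_2^2 .
\]
Hence $G_0\succeq I/8$.

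Put $\nu=p^{-3}$. Let $z_1$ be the true column of a site that contains no trigger, and let $z_2$ be another true column. Define a symmetric matrix $E'$ whose only non-zero entries are
\begin{itemize}
\item $-3\nu$ on the diagonal of $S^*$, and $3\nu/(k-1)$ between distinct true columns,
\item $\nu$ between $z_1$ and each trigger, and $-\nu$ between $z_2$ and each trigger.
\end{itemize}
Extend $E$ by zeros. Then $\|E+E'\|\le8\nu$, so $G=G_0-E-E'\succeq I/9$. Choose $v_i\in\R^n$ with Gram matrix $G$, and set $\beta^*_z=4\|v_z\|_2$ for $z\in S^*$.

Every row of $E+E'$ sums to zero over $S^*$. Hence the mean of $b$ is $b^0=4G_0\one_{S^*}$, which equals $0$ on idle columns and $1$ elsewhere. It follows that $\|X\beta^*\|_2^2=4kn$. Since $\|v_i\|_2^2\le1.01$, we also get $\phi\ge1/10$. This proves (a).

By a Gaussian tail bound, $\|b-b^0\|_\infty\le\omega\le p^{-5}$ with probability at least $1-1/p$. Assume this event. For every support of size $k$, we have $\Gamma(S)=b_S^TG_{SS}^{-1}b_S$. If $S$ has no idle column and $G_{SS}=I-\Delta$ with $\|\Delta\|\le8\nu$, a Neumann expansion gives
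\begin{equation}\label{eq:neumann}
|\Gamma(S)-k-\one^T\Delta\one|\le3k\omega+2k\|\Delta\|^2 .
\end{equation}
Since true columns have $\|v_z\|_2\ge1$, this proves (b).

For (c) and (d), we compare $\Gamma$ with $\Gamma_0(S)=(b^0_S)^T((G_0)_{SS})^{-1}b^0_S$. For every support of size $k$,
\begin{equation}\label{eq:base}
|\Gamma(S)-\Gamma_0(S)|\le576k\nu+27k\omega\le0.15/k .
\end{equation}
Call $S$ \emph{regular} if it has exactly one column at each site. A regular support with $j$ true columns has
\[
\Gamma_0(S)=g(j):=k-j+\frac j{1-(j-1)\alpha}.
\]
We have $g(0)=g(1)=k$ and, for $1\le j<k$,
\[
g(j+1)-g(j)=\frac{1+\alpha}{(1-j\alpha)(1-(j-1)\alpha)}-1\ge2\alpha>\frac{1.5}k .
\]

We claim that an irregular neighbor of a regular support has $\Gamma_0\le g(j)-1/4$, where $j$ is its number of true columns. There are three cases. An idle column contributes $0$ in place of $1$. Two options at the same site contribute $4/3$ in place of $2$. Finally, suppose that an option shares its site with a true column, and project out the true columns. The inner product of the option with the mean of $y/\sqrt n$ becomes $1-\frac14(1-(j-1)\alpha)^{-1}\in[0,\frac34]$. Its squared norm remains at least $1-4/16$. It therefore contributes at most $3/4$ in place of $1$. This proves the claim.

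By \eqref{eq:base}, no irregular neighbor improves on a configuration. On a regular support with at most one true column, $G_0$ is the identity. So \eqref{eq:neumann} shows that $\Gamma(S)$ is within $\nu/100$ of $k+\one^TE'_{SS}\one$. The last term is $0$ for a configuration. It is $\nu$ if $S$ contains $z_1$ and both triggers. It is at most $-\nu$ for every other regular support with one true column. This proves (c).

It also shows that $\SW$ moves from a configuration with both triggers to a regular support containing $z_1$. From a regular support with $1\le j<k$ true columns, the bounds on $\Gamma_0$ and \eqref{eq:base} show that the best neighbor is regular, has $j+1$ true columns, and improves the fit. At $j=k$, the support is $S^*$ and every neighbor has a smaller fit. This proves (d). \qed

\end{document}
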